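\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center} \large {\bf Discrete Scale Invariance and the Uniqueness of the Crash Date}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract}: A price curve made of a power-law trend and a
log-periodic fluctuation of arbitrary shape is shown to determine its critical
time once the record spans three periods of the largest admitted scaling ratio.
A sawtooth shows that the number three cannot be lowered. For smooth shapes the
sharp number is two. Above these thresholds the critical time is recovered from
noisy data at the parametric rate, without knowledge of the shape.

\bigskip

The rupture picture of stock market crashes \cite{FF,SJB,SJ} attaches a discrete
scaling symmetry to the approach to a crash. It leads one to expect fluctuations
periodic in the logarithm of the time remaining, but leaves their shape open.
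Feigenbaum and Freund \cite{FF2} saw a sawtooth in the S\&P 500 before October
1997, and therefore allowed an arbitrary periodic function. They placed the
critical time at the last peak before the event, extracted the function from
the data, and took its periodicity as a sign that the event had been announced.
For such a pattern to announce a date, no other date should pass the same test.
Here we find exactly how long the record must be to guarantee this, and we bound
the error in the date caused by noise.

Later work on the critical time has been largely numerical. For harmonic
fluctuations it was found to be poorly constrained \cite{BCP}, and likelihood
intervals for it were constructed in \cite{FDS}. Non-parametric methods either
fix it at the known crash date \cite{ZS} or estimate it from an instantaneous
phase \cite{V}. Three successive troughs give it by extrapolation \cite{So},
provided one knows that they are images of one another under the symmetry. We
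know of no earlier uniqueness theorem or error bound for a free shape. Our
results concern the model. We analyze no market data, and do not address the
disputed significance of the observed patterns \cite{F,H}.

Let the curve $c(t)$ be integrable on a window $a<t<b$. The Ansatz of
\cite{FF2}, with $\gamma=\alpha+\beta$ and an amplitude absorbed into $s$, reads
\begin{equation}\label{ansatz}
c(t)=A+Bx^{\alpha}+x^{\gamma}s(\ln x),\qquad x=t_c-t .
\end{equation}
We allow somewhat more. A {\em trend} is a finite linear combination of the
functions $x^{\alpha}(\ln x)^j$, with $\alpha$ real and $j=0,1,2,\dots$. A
{\em fit} of $c$ with date $t_c>b$, ratio $\lambda>1$ and real exponent $\gamma$
is an exact representation on the window,
\begin{equation}\label{fit}
c(t)=\varphi(x)+w(x),\qquad w(x)=x^{\gamma}s(\ln x),
\end{equation}
in which $\varphi$ is a trend and $s$ is any locally integrable function of
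period $\ln\lambda$. The fit {\em oscillates} if $s$ is not constant. The window
contains $N$ periods of the fit, where
\[
N=\frac{\ln R(t_c)}{\ln\lambda},\qquad R(t_c)=\frac{t_c-a}{t_c-b}.
\]
Functions equal almost everywhere are identified, derivatives are taken in the
sense of distributions, and ``smooth'' means $C^\infty$. A polynomial is a trend
about every date, so polynomials must be excluded from any uniqueness statement.

\medskip\noindent{\bf Theorem 1}: {\em Fix $\Lambda>1$ and a horizon $T>0$, and
admit all fits with $\lambda\le\Lambda$ and $t_c\le b+T$. Every non-polynomial
curve has at most one admitted date if and only if
\[
T\le T_3=\frac{b-a}{\Lambda^3-1}.
\]
Every non-polynomial smooth curve has at most one admitted date if and only if
\[
T\le T_2=\frac{b-a}{\Lambda^2-1}.
\]
Beyond either horizon, some curve of the corresponding class has oscillating
fits of the form (\ref{ansatz}) for a whole interval of admitted dates.}

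\medskip
The condition $t_c\le b+T_j$ is the same as $R(t_c)\ge\Lambda^j$. The ``if''
parts therefore follow from cases (i) and (ii) of the next statement.

\medskip\noindent{\bf Theorem 2}: {\em Let $c$ have two fits, labelled $1$ and
$2$, with dates $t_1<t_2$. Then $c$ is a polynomial under any one of the
following conditions:
\begin{itemize}
\item[(i)] $R(t_2)\ge\lambda_1^2\lambda_2$;
\item[(ii)] $c$ is smooth and $N_1,N_2\ge2$;
\item[(iii)] $c$ is smooth outside a finite set and $N_1,N_2>3$;
\item[(iv)] $s_1$ and $s_2$ are real analytic.
\end{itemize}
If instead $t_1=t_2$, $R(t_1)>\lambda_1\lambda_2$ and the first fit oscillates,
then $\gamma_1=\gamma_2$ and $s_1-s_2$ is constant.}

\medskip
Case (i) is the main one, since it assumes nothing about the shapes, exponents
or trends. It is an analogue of the theorem of Fine and Wilf \cite{FW}, by which
two continuous periodic functions coincide if they agree on an interval as long
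as the sum of their periods. Rigidity under two commuting shifts or dilations is
also known for power series and meromorphic functions \cite{SS}. In our problem
the two dilations do not commute, the function may be rough, and it is known
only on a window that contains neither fixed point.

We begin with some elementary facts. Put $D=x\,d/dx$. A distribution on a
subinterval of $(0,\infty)$ is a trend exactly when it is annihilated by $P(D)$
for some nonzero polynomial $P$ with only real roots. Trends are analytic, and
they remain trends under differentiation, integration, dilation and
multiplication by $x$. For given $(t_c,\lambda,\gamma)$ write
\[
q=1/\lambda,\qquad \mu=q^{\gamma},\qquad u=t_c-b,\qquad v=t_c-a,
\]
so that the window is $u<x<v$. Define
\[
Lf(x)=f(qx)-\mu f(x),
\]
a weighted form of the $q$-difference used in \cite{EE,ZS}. On
$x^{\alpha}p(\ln x)$ the operator $L$ preserves the degree of the polynomial $p$
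if $\alpha\ne\gamma$, and lowers it by one if $\alpha=\gamma$. So $L$ maps the
trends onto the trends, and the only ones it annihilates are the multiples of
$x^\gamma$. This has two consequences.

\medskip
(A) {\em For $N>1$, the curve $c$ has a fit with parameters
$(t_c,\lambda,\gamma)$ if and only if $Lc$ is a trend on $(\lambda u,v)$.}
Necessity follows from $Lw=0$. Conversely, choose a trend $\varphi$ with
$L\varphi=Lc$, and extend $w=c-\varphi$ to $(0,\infty)$ by $w(qx)=\mu w(x)$. If
$Lc$ is affine and $\gamma\ne0,1$, one can take $\varphi=A+Bx$.

\medskip
(B) {\em If $w=x^\gamma s(\ln x)$ agrees with a trend on an interval spanning
more than one period, then $s$ is constant.} Indeed, $L$ annihilates that trend
on an open interval, hence everywhere, so the trend is a multiple of $x^\gamma$.
In particular a polynomial has no oscillating fit with $N>1$.

\medskip
We now show that the thresholds are sharp. In terms of time, the symmetry is the
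map $g(t)=t_c-q(t_c-t)$, and $Lc=c(g(t))-\mu c(t)$ for $a<t<g^{-1}(b)$. Take
$a<p_1<p_2<b$, $r>0$ and $\nu=0$ or $1$, and let
\begin{equation}\label{saw}
c(t)=t-(t-p_1)_+^{\nu}-r\,(t-p_2)_+^{\nu}.
\end{equation}
For $\nu=0$ this is a sawtooth, a rising line with two sudden drops. For $\nu=1$
it is a continuous curve with two corners. Choose $\lambda$ such that
\begin{equation}\label{room}
p_1-\lambda(p_2-p_1)\le a,\qquad b\le p_2+(p_2-p_1)/\lambda ,
\end{equation}
and put
\[
t_c=p_2+\frac{p_2-p_1}{\lambda-1},\qquad \mu=rq^{\nu}.
\]
Then $g(p_1)=p_2$, and (\ref{room}) says that $g^{-1}(p_1)\le a$ and
$b\le g(p_2)$. For $a<t<g^{-1}(b)$ we thus have $g(t)>p_1$ and $t<p_2$, so
\[
c(g(t))-\mu c(t)=g(t)-\mu t-(g(t)-p_1)^{\nu}.
\]
This is affine in $t$. By (A), the curve has a fit (\ref{ansatz}) with
$\alpha=1$ and $\gamma=\nu-\ln r/\ln\lambda$, provided $\gamma\ne0,1$. The fit
oscillates because $c$ is not analytic.

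If $T>T_3$, we can choose $t_c<b+T$ and $\lambda<\Lambda$ with
$\lambda^2<R(t_c)<\lambda^3$. Place $p_1$ and $p_2$ at
$x=\lambda^{\pm1/2}\sqrt{uv}$, and choose $r$ so that $\gamma\ne0,1$. Then
(\ref{room}) holds strictly. Varying $\lambda$ slightly, with the curve held
fixed, moves $t_c$ through an interval. For a concrete case take $p_1=0$,
$p_2=1$, $\nu=0$, $r=3/4$ and the window $(-2,7/5)$. Every
$\lambda\in[2,5/2]$ works, and every date from $5/3$ to $2$ fits exactly,
although the two extreme fits each have more than $2.7$ periods.

If $T>T_2$, choose instead $t_c<b+T$ and $\lambda<\Lambda$ with
$\lambda<R(t_c)<\lambda^2$. Then $g^{-1}(b)<g(a)$. Let $c(t)$ be $t$ plus a
nonzero smooth bump with compact support in $(g^{-1}(b),g(a))$. The bump does
not contribute to $Lc$, and this remains so for all nearby dates. By (A) all of
these dates fit, with any $\gamma\ne0,1$. This proves the ``only if'' parts and
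the last sentence of Theorem 1.

One might hope to replace (i) by a lower bound on $N_1$ and $N_2$ alone. Fractal
shapes, which occur naturally in this subject \cite{GS}, rule that out. Let $c$
be the Cantor function on $[0,1]$, and let $S_0(t)=t/3$ and $S_2(t)=(t+2)/3$.
Then $c\circ S_0=c/2$ and $c\circ S_2=(1+c)/2$. The maps $S_2^{\,n}S_0$ and
$S_2$ have ratios $3^{n+1}$ and $3$, and fixed points
\[
t_1=1-\frac{2}{3^{n+1}-1},\qquad t_2=1 .
\]
By (A), both are dates of fits on any window $(0,b)$ with $b$ just below $t_1$.
Both fits have constant trend and $\gamma=\ln2/\ln3$. As $b\to t_1$, we have
$N_1\to\infty$ and eventually $N_2>n$. Since $n\ge1$ is arbitrary, no number of
periods suffices for all continuous curves if the ratios are unrestricted.

\medskip\noindent{\em Proof of Theorem 2.} Let $t_1<t_2$. We use the coordinate
$x=t_1-t$, with window $(u,v)$, and put $\delta=t_2-t_1$. The two symmetries are
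\[
g_1x=q_1x,\qquad g_2x=q_2(x+\delta)-\delta .
\]
They commute up to a translation:
\begin{equation}\label{comm}
g_1g_2x=g_2g_1x+\tau,\qquad \tau=(1-q_1)(1-q_2)\delta>0 .
\end{equation}
Write $w=w_1$, which is defined on all of $(0,\infty)$, and put
$\psi(x)=\varphi_2(x+\delta)-\varphi_1(x)$. On the window
$w(x)=w_2(x+\delta)+\psi(x)$. Hence
\begin{equation}\label{second}
w(g_2x)=\mu_2w(x)+h(x)\qquad (g_2^{-1}u<x<v),
\end{equation}
where $h(x)=\psi(g_2x)-\mu_2\psi(x)$.

{\em Case (iv).} The function $G(x)=\varphi_2(x+\delta)+w_2(x+\delta)$ is
analytic for $x>-\delta$. It equals $\varphi_1+w$ on the window, and hence for
all $x>0$. Let $Uf(x)=f(q_1x)$. Then $U-\mu_1$ annihilates $w$, and
$(U-q_1^{\alpha})^{j+1}$ annihilates $x^\alpha(\ln x)^j$. So $\Pi(U)G=0$ for
$x>0$, with some nonzero polynomial $\Pi$. The Taylor coefficients of $G$ at
$x=0$ therefore satisfy $G_n\Pi(q_1^n)=0$. Only finitely many are nonzero, so
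$G$ and $c$ are polynomials.

In the other cases $N_1,N_2>1$. It is then enough to show that $w$ is analytic.
For then $c$ is analytic on the window, so is $s_2$ on more than one period, and
case (iv) applies.

{\em Case (i).} We abbreviate $\lambda_1,q_1,\mu_1$ to $\lambda,q,\mu$, and
write $\nabla_{\ell}f(z)=f(z+\ell)-f(z)$. The hypothesis gives
\[
g_2g_1^2v+\delta=q_2(q^2v+\delta)>q_2q^2(v+\delta)\ge u+\delta .
\]
Put $z_*=g_2g_1v$. By (\ref{comm}), $qz_*=g_2g_1^2v+\tau$, and so
\begin{equation}\label{long}
z_*>\lambda(u+\tau).
\end{equation}

The first step turns the two symmetries into two translation laws. Let
$z=g_2g_1x$ lie in $(u,z_*)$. Then (\ref{second}) applies at both $x$ and
$g_1x$, and gives
\[
w(g_2g_1x)=\mu\mu_2w(x)+h(g_1x),\qquad
w(g_1g_2x)=\mu\mu_2w(x)+\mu h(x).
\]
Subtracting, and then rescaling by means of $w(qz)=\mu w(z)$, we get
\begin{equation}\label{trans}
\nabla_\tau w=H\ \hbox{ on }(u,z_*),\qquad
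\nabla_{\lambda\tau}w=\tilde H\ \hbox{ on }(\lambda u,\lambda z_*),
\end{equation}
where $H(z)=\mu h(x)-h(g_1x)$ and $\tilde H(z)=\mu^{-1}H(qz)$.

The function $H$ is a linear combination of values of $\psi$ at the points $z$,
$\lambda(z+\tau)$, $g_2^{-1}z$ and $\lambda g_2^{-1}z$. It is thus a sum of
trends evaluated at points $dz+d'$ with $d>0$ and $d'\ge0$. So $H$ is
holomorphic for ${\rm Re}\,z>0$, and we can fix $k$ so large that
$H^{(k)}(z)=O(|z|^{-2})$ as $z\to\infty$ in this half-plane.

By (\ref{long}) the interval $(\lambda u,z_*-\lambda\tau)$ is not empty. On it,
$\nabla_\tau\nabla_{\lambda\tau}w$ can be computed from either equation in
(\ref{trans}). By analytic continuation,
\begin{equation}\label{cocycle}
\nabla_{\lambda\tau}H=\nabla_\tau\tilde H\qquad({\rm Re}\,z>0).
\end{equation}

The second step removes the trends. Define
\[
E(z)=-\sum_{j\ge0}H^{(k)}(z+j\tau).
\]
This is holomorphic for ${\rm Re}\,z>0$, tends to zero as $z\to+\infty$, and
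satisfies $\nabla_\tau E=H^{(k)}$. By (\ref{cocycle}) the series for
$\nabla_{\lambda\tau}E$ telescopes, so $\nabla_{\lambda\tau}E=\tilde H^{(k)}$.
Put $\kappa=\mu q^{-k}$. The function $\kappa^{-1}E(qz)$ solves this last
equation too, because $\tilde H^{(k)}(z)=\kappa^{-1}H^{(k)}(qz)$. The difference
of the two solutions is periodic and tends to zero, so $E(qz)=\kappa E(z)$. The
derivative $w^{(k)}$ obeys the same scaling law. The distribution $F=w^{(k)}-E$
therefore satisfies
\[
F(qz)=\kappa F(z)\ \hbox{ on }(0,\infty),\qquad
\nabla_\tau F=0\ \hbox{ on }(u,z_*).
\]

The last step shows that $F$ is constant on $K=(u,z_*+\tau)$. The translates of
$F|_K$ by multiples of $\tau$ agree where they overlap. They define a
$\tau$-periodic distribution $F_0$ on the whole line. Let
$Z(z)=F_0(qz)-\kappa F_0(z)$. This vanishes on $(\lambda u,z_*+\tau)$, an
interval which by (\ref{long}) is longer than $\tau+\lambda\tau$. Being a sum of
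terms with periods $\lambda\tau$ and $\tau$, it also satisfies
\[
Z(z+\tau+\lambda\tau)-Z(z+\lambda\tau)-Z(z+\tau)+Z(z)=0 .
\]
As in the Fine--Wilf theorem, this relation extends any interval of vanishing
longer than $\tau+\lambda\tau$ by $\tau$ at each end. So $Z=0$, that is,
$F_0(qz)=\kappa F_0(z)$ on the whole line. Then $F_0$ has the periods $q^n\tau$
for all $n\ge0$, and is constant. Thus $w^{(k)}=E+{\rm const}$ on $K$. Since $K$
spans more than one period, $w$ is analytic on $(0,\infty)$.

{\em Case (ii).} Here $w$ is smooth, and $g_1^2v\ge u$, $g_2^2v\ge u$. If
$g_1v<g_2v$, then $g_1g_2v>g_1^2v$. Otherwise (\ref{comm}) gives
$g_1g_2v\ge g_2^2v+\tau$. In both cases $g_1g_2v>u$, so $(u,g_2v)$ contains a
closed interval $J=[z_0,\lambda_1z_0]$. On $J$, equation (\ref{second}) reads
\[
w(z)=\mu_2w(Qz)+\psi(z)-\mu_2\psi(Qz),\qquad
Qz=\lambda_2\bigl(z+(1-q_2)\delta\bigr).
\]
The terms in $\psi$ are holomorphic for ${\rm Re}\,z>0$. Put
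\[
M_k=\sup_{z>0}z^{k-\gamma_1}|w^{(k)}(z)| .
\]
By scaling, the supremum is attained on $J$, and so it is finite. Differentiate
the equation $k$ times, and bound the terms in $\psi$ by Cauchy's estimate on
the circle of radius $z/2$ about $z$. This gives
\[
M_k\le C_1\rho^kM_k+C_2\,2^kk!,\qquad
\rho=\max_{z\in J}\frac{z}{z+(1-q_2)\delta}<1,
\]
with $C_1$ and $C_2$ independent of $k$. For large $k$ it follows that
$M_k\le2C_2\,2^kk!$, so $w$ is analytic.

{\em Case (iii).} This is the three-trough argument of \cite{So}, applied to
singular points. If there are none, use (ii). Otherwise let $p_1<\dots<p_n$ be
the times in the window near which $c$ is not smooth. They are consecutive
singular points of each of the two oscillating terms. So $g_i$, viewed as a map
of time, shifts their index by some $m_i\ge1$, the number of singular points per
period. Since $N_i>3$, we have $n\ge3m_i$, and hence $n\ge1+m_1+m_2$. Both
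$g_1g_2$ and $g_2g_1$ then send $p_1$ to $p_{1+m_1+m_2}$, which contradicts
(\ref{comm}).

{\em Equal dates.} Now $w_1-w_2$ is a trend on $(u,v)$. Write
$\Delta_i=\ln\lambda_i$ and apply the operator $L$ of the second fit. We find
that
\[
x^{\gamma_1}\bigl[q_2^{\gamma_1}s_1(\ln x-\Delta_2)-q_2^{\gamma_2}s_1(\ln x)\bigr]
\]
is a trend on $(\lambda_2u,v)$. This interval spans more than one period of the
first fit, so by (B) the bracket is constant. Each harmonic $n\ne0$ present in
$s_1$ must then satisfy
$q_2^{\gamma_1}e^{-2\pi in\Delta_2/\Delta_1}=q_2^{\gamma_2}$. There is at least
one such harmonic. Hence $\gamma_1=\gamma_2$, and $s_1$ has period $\Delta_2$.
Applying (B) to $w_1-w_2$ shows that $s_1-s_2$ is constant. $\Box$

\medskip
Real prices do not follow (\ref{ansatz}) exactly, so we also need the date to be
stable. We measure perturbations in the weak norm
\[
\|e\|=\int_a^b\Bigl|\int_a^te(t')\,dt'\Bigr|\,dt ,
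\]
in which rapidly fluctuating noise is small. Let $\Theta$ be a compact set of
parameters $(t_c,\lambda,\gamma,\alpha)$ with $1<\lambda\le\Lambda$ and
$b<t_c<b+T_3$. Let $\cal M$ be the family of fits (\ref{ansatz}) with parameters
in $\Theta$ and with $A$, $B$ and $s$ unrestricted.

\medskip\noindent{\bf Theorem 3}: {\em Let $c\in\cal M$ be an oscillating fit
with date $t_0$. There is a constant $C$, depending on $c$ and $\Theta$, such
that every $\tilde c\in\cal M$, with date $\tilde t$, satisfies
\begin{equation}\label{lip}
|\tilde t-t_0|\le C\,\|\tilde c-c\| .
\end{equation}
If $c$ is smooth, $T_3$ may be replaced by $T_2$ in the condition on $\Theta$.}

\medskip\noindent{\em Proof.} Otherwise there are fits $c_n\in\cal M$ with dates
$t_n\ne t_0$ and $\|c_n-c\|=o(|t_n-t_0|)$. Write $\theta=(t_c,q,\mu)$, and let
$g_\theta$ and $L_\theta$ be the corresponding map and operator. Passing to a
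subsequence, let $\theta_n\to\theta_*$ and $\alpha_n\to\alpha_*$. Limits of
functions below are taken in the sense of distributions on
$I_*=(a,g_{\theta_*}^{-1}(b))$. For a test function $\chi$ on $I_*$ and $\theta$
near $\theta_*$,
\[
\int\chi\,L_\theta f\,dt=\int_a^bf(t)
\bigl[\lambda\chi(g_\theta^{-1}(t))-\mu\chi(t)\bigr]dt .
\]
This is a smooth function of $\theta$. Integration by parts bounds it by
$C_\chi\|f\|$.

We first identify the limit. We have $L_{\theta_n}c_n=h_n(t_n-t)$, where $h_n$
is a linear combination of $1$ and $(x^{\alpha_n}-1)/\alpha_n$, the latter being
read as $\ln x$ when $\alpha_n=0$. These two functions remain independent as
$\alpha_n\to\alpha_*$. Since $L_{\theta_n}c_n\to L_{\theta_*}c$, the two
coefficients converge. So $h_n$ converges locally uniformly, with its
derivatives, to a trend $h_*$, and $L_{\theta_*}c=h_*(t_*-t)$. By (A), $c$ has a
fit $\varphi+w$ with parameters $\theta_*$. By (B) and Theorem 1, $t_*=t_0$.
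This fit oscillates, since otherwise $c$ would be a trend about $t_0$, contrary
to (B). From now on $x=t_0-t$, and $\lambda,q,\mu,L$ refer to $\theta_*$.

Next we linearize. Put $\epsilon_n=|\theta_n-\theta_*|\ge|t_n-t_0|>0$. Along a
subsequence, $(\theta_n-\theta_*)/\epsilon_n$ tends to a unit vector
$(\dot t,\dot q,\dot\mu)$. In the coordinate $x$ the map $g_\theta$ is
$x\mapsto qx-(1-q)(t_c-t_0)$. Therefore
\begin{equation}\label{lin}
\frac{L_{\theta_n}c-Lc}{\epsilon_n}\ \longrightarrow\
\bigl(\dot qx-(1-q)\dot t\,\bigr)\,c'(qx)-\dot\mu\,c(x),
\end{equation}
where the prime denotes $d/dx$. Because $\|c_n-c\|=o(\epsilon_n)$, the left side
also equals
\[
\frac{h_n(x)-h_*(x)}{\epsilon_n}+\dot t\,h_*'(x)+o(1).
\]
The first term must then converge. It is annihilated by
$D(D-\alpha_n)(D-\alpha_*)$, so its limit is annihilated by $D(D-\alpha_*)^2$.
Thus the right side of (\ref{lin}) is a trend. The contribution of $\varphi$ to
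it is also a trend, and $w'(qx)=\lambda\mu w'(x)$. We conclude that
\begin{equation}\label{ode}
(\kappa_1x+\kappa_0)w'-\dot\mu w\quad\hbox{is a trend on }(\lambda u,v),
\end{equation}
where $\kappa_1=\lambda\mu\dot q$ and $\kappa_0=-(\lambda-1)\mu\dot t$.

Suppose $\kappa_0\ne0$. The operator $L$ annihilates $w$ and $xw'$, while
$Lw'=\mu(\lambda-1)w'$. Applying $L$ to (\ref{ode}) shows that $w'$, and hence
$w$, is a trend on $(\lambda^2u,v)$. If $t_0<b+T_3$, this interval spans more
than one period, contrary to (B).

If we know only that $t_0<b+T_2$ and $c$ is smooth, the interval is still not
empty. Let $y$ be $w$ minus this trend. Then $(\kappa_1x+\kappa_0)y'-\dot\mu y$
is a trend on $(\lambda u,v)$ and vanishes on a subinterval, so it vanishes
throughout. By uniqueness for this differential equation, $y=0$ as far as the
zero $x_0$ of $\kappa_1x+\kappa_0$, if there is one in the interval. Beyond
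$x_0$, the function $y$ is a multiple of a power of $|x-x_0|$. That multiple is
zero, since $y$ is smooth and all its derivatives vanish at $x_0$. So $w$ is a
trend on $(\lambda u,v)$, again contrary to (B).

Hence $\kappa_0=0$ and $(\kappa_1,\dot\mu)\ne(0,0)$. Now (\ref{ode}) says that
$(\kappa_1D-\dot\mu)w$ is a trend on $(\lambda u,v)$. Then $w$ is annihilated
there by a nonzero polynomial in $D$ with only real roots, and is itself a
trend. This contradicts (B) once more. $\Box$

\medskip
Suppose now that one observes $Y=c+e$, with $c$ as in Theorem 3. Let
$\hat c\in\cal M$ minimize the distance to $Y$ up to a tolerance $\varepsilon$,
and let $\hat t$ be its date. Then $\|\hat c-c\|\le2\|e\|+\varepsilon$, so
\begin{equation}\label{err}
|\hat t-t_0|\le C\,(2\|e\|+\varepsilon).
\end{equation}
This holds for every realization of the noise, whatever its law. Least squares
obeys the same bound with the $L^2$ norm and a different constant.

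The theorem also gives a confidence set. If $\|e\|\le\zeta$ with probability at
least $1-p$, take the dates of all members of $\cal M$ within distance $\zeta$
of $Y$. With probability at least $1-p$, this set contains $t_0$ and lies within
$2C\zeta$ of it. Our proof gives no explicit value for $C$, but the set is
defined without it.

Two kinds of noise are of particular interest. If $e$ is a Brownian motion of
volatility $\sigma$ started at time $a$, then
${\mathbb E}\|e\|\le\sigma(b-a)^{5/2}$. Alternatively, let $c$ have finite total
variation $V$ and be sampled at the midpoints of $n$ equal cells, with
uncorrelated centred errors of variance $\sigma^2$. Let $Y$ be the resulting step
function. Replacing $c$ by a step function costs at most $(b-a)V/n$ in $L^1$,
and each partial integral of the errors has standard deviation at most
$(b-a)\sigma/\sqrt n$. So
\[
{\mathbb E}\|e\|\le(b-a)^2\Bigl(\frac{\sigma}{\sqrt n}+\frac Vn\Bigr).
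\]
With a tolerance of the same order, the mean error in the date is $O(\sigma)$ as
$\sigma\to0$ in the first case, and $O(n^{-1/2})$ as $n\to\infty$ in the second.

For smooth shapes and Gaussian noise these rates are optimal, by Le Cam's
two-point argument. Suppose $\Theta$ leaves room to shift the date, and let
\[
c_\eta(t)=c(t-\eta)-c(a-\eta)+c(a),
\]
which has date $t_0+\eta$. The relative entropy between the laws of the data
under $c$ and $c_\eta$ is at most $C_3\eta^2/\sigma^2$ in the first case, and at
most $C_3n\eta^2/\sigma^2$ in the second. Choose $\eta$ to make this bound
$1/2$. By Pinsker's inequality the total variation distance is at most $1/2$. So
under one of the two curves, any estimator errs by at least $\eta/2$ with
probability at least $1/4$. Since $\|c_\eta-c\|=O(\eta)$, inequality (\ref{lip})
shows that $\hat t$ has mean error $O(\eta)$ under both. Thus ignorance of the
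shape costs only a constant factor. Beyond the horizon, by contrast, the
examples above give identical data for different dates, and no estimator can be
consistent at all of them.

The period found in \cite{FF2} is $\ln\lambda\approx0.8$. Taking
$\Lambda=e^{0.8}$ and a three-year window gives $T_3\approx110$ days and
$T_2\approx280$ days. If one admits all frequencies $2\pi/\ln\lambda\ge6$, the
lower cutoff used in \cite{FDS}, then $T_3\approx50$ days. The stretch shown to
be periodic in Fig.~2 of \cite{FF2} consists of two full periods and part of a
third. This is the range in which the sawtooth (\ref{saw}) is ambiguous, so
periodicity over such a stretch does not by itself guarantee a unique date. We
do not claim that the 1997 record is in fact ambiguous.

Discrete scale invariance alone, with no assumption on the shape, therefore
fixes the critical time once the record spans three periods of the largest
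admitted ratio. The sawtooth shows that the factor $\lambda_1^2\lambda_2$ in
Theorem 2 is best possible as the two ratios approach each other. The shortest
sufficient window for a given pair of unequal ratios remains an open problem.

\begin{thebibliography}{99}
\bibitem{FF} J.A. Feigenbaum and P.G.O. Freund, Int. J. Mod. Phys. B {\bf 10},
3737 (1996).
\bibitem{SJB} D. Sornette, A. Johansen and J.-P. Bouchaud, J. Phys. I France
{\bf 6}, 167 (1996).
\bibitem{SJ} D. Sornette and A. Johansen, Physica A {\bf 245}, 411 (1997).
\bibitem{FF2} J.A. Feigenbaum and P.G.O. Freund, Mod. Phys. Lett. B {\bf 12},
57 (1998).
\bibitem{BCP} D.S. Br\'ee, D. Challet and P.P. Peirano, {\em Prediction accuracy
and sloppiness of log-periodic functions}, arXiv:1006.2010.
\bibitem{FDS} V. Filimonov, G. Demos and D. Sornette, {\em Modified profile
likelihood inference and interval forecast of the burst of financial bubbles},
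arXiv:1602.08258.
\bibitem{ZS} W.-X. Zhou and D. Sornette, {\em Non-parametric analyses of
log-periodic precursors to financial crashes}, arXiv:cond-mat/0205531.
\bibitem{V} G.M. Viswanathan, {\em Forecasting extreme events in collective
dynamics: an analytic signal approach to detecting discrete scale invariance},
arXiv:physics/0611281.
\bibitem{So} D. Sornette, {\em Why Stock Markets Crash} (Princeton University
Press, 2003).
\bibitem{F} J.A. Feigenbaum, Quant. Finance {\bf 1}, 346 (2001).
\bibitem{H} Y. Huang, A. Johansen, M.W. Lee, H. Saleur and D. Sornette,
J. Geophys. Res. {\bf 105}, 25451 (2000).
\bibitem{FW} N.J. Fine and H.S. Wilf, Proc. Amer. Math. Soc. {\bf 16}, 109
(1965).
\bibitem{SS} R. Sch\"afke and M.F. Singer, {\em Consistent systems of linear
differential and difference equations}, arXiv:1605.02616.
\bibitem{EE} A. Erzan and J.-P. Eckmann, Phys. Rev. Lett. {\bf 78}, 3245 (1997).
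\bibitem{GS} S. Gluzman and D. Sornette, {\em Log-periodic route to fractal
functions}, arXiv:cond-mat/0106316.
\end{thebibliography}

\end{document}
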